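\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem*{question*}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\wH}{\widetilde H}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}

\title{Cellularity of Postnikov sections beyond nilpotent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

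\begin{document}

\begin{abstract}
Chach\'olski, Dror Farjoun, Flores and Scherer proved that a nilpotent Postnikov section $P_nX$ is $X$-cellular. We prove this when $P_nX$ is only hypercentral, so that central series may be transfinite. For spaces of finite type with nilpotent fundamental group we determine how much nilpotence is needed. At each prime it suffices to control the action on the first non-zero mod $p$ homotopy group, and the conclusion can fail whenever this action is not nilpotent. The positive results come from a criterion, in ordinary cohomology, for a Postnikov stage to be built from a given space. As a consequence, cellular approximations preserve hypercentral Postnikov stages. The theorem does not extend to locally nilpotent groups.
\end{abstract}

\maketitle

\section{Introduction}

A space $Y$ is $X$-cellular, written $Y\gg X$, if it can be assembled from copies of $X$ by pointed homotopy colimits. The main theorem of Chach\'olski, Dror Farjoun, Flores and Scherer \cite[Theorem 6.4]{CDFS} says that $P_nX\gg X$ whenever the Postnikov section $P_nX$ is nilpotent. This hypothesis asks for central series of finite length, and it asks for them in every degree up to $n$. We show that both demands can be relaxed.

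A group is \emph{hypercentral} if each of its non-trivial quotients has a non-trivial center, or equivalently if its transfinite upper central series exhausts it. A module is hypercentral if each of its non-zero quotients has a non-zero fixed element. A connected space is hypercentral if its fundamental group is hypercentral and its higher homotopy groups are hypercentral modules. Nilpotent spaces are hypercentral. So are the classifying spaces of discrete $p$-toral groups and of direct sums of nilpotent groups of unbounded class, and so is every space with a finite $p$-group as fundamental group and with $p$-torsion homotopy groups.

We begin with a consequence for cellular approximations.

\medskip\noindent
\ref{cor cell}.~{\bf Corollary.}
\emph{If $Y$ is a hypercentral $n$-Postnikov stage, then so is $\cell_AY$ for every connected $A$. If $G$ is a hypercentral group, then $\cell_AK(G,1)\simeq K(\cell_{\pi_1A}G,1)$.}
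\medskip

The nilpotent case is \cite[Corollaries 7.2 and 7.3]{CDFS}, preceded for $A=B\Z/p^r$ by \cite{CCS}. For discrete $p$-toral groups, the cases $A=B\Z/p^r$ and $A=B\Z/p^\infty$ are computed in \cite{CFG}. The corollary follows from our first main result.

\medskip\noindent
\ref{thm main}.~{\bf Theorem.}
\emph{Let $X$ be connected. If $P_nX$ is hypercentral, then the cofiber of $X\to P_nX$ is $\Sigma X$-acyclic, and $P_nX\gg X$.}
\medskip

The proof uses the action of $\pi_1X$ in at most two degrees for each prime, and in one degree rationally; see Definition~\ref{def adm}. For spaces of finite type, meaning those with finitely generated homotopy groups, this leads to an exact answer. Let $X$ be such a space, with nilpotent fundamental group. If $\pi_1X$ is finite of order prime to $p$, we call the first non-zero term of the sequence $\pi_2X\otimes\F_p,\ \pi_3X\otimes\F_p,\dots$ the \emph{leading module} of $X$ at $p$, and we remember its degree. There is no leading module at the other primes, or if all terms vanish. The action on a leading module is nilpotent only if it is trivial.

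\medskip\noindent
\ref{thm iff}.~{\bf Theorem.}
\emph{Let $Y$ be a connected Postnikov stage of finite type with nilpotent fundamental group. The following are equivalent.
\begin{enumerate}
\item The group $\pi_1Y$ acts trivially on all leading modules of $Y$.
\item Every connected space $X$ of finite type with the same fundamental group and the same leading modules as $Y$ satisfies $P_nX\gg X$ for all $n$.
\end{enumerate}}
\medskip

For instance, if $X$ is of finite type, $P_dX$ is nilpotent and $\pi_dX$ is infinite, then $X$ builds \emph{all} its Postnikov sections, whatever the action on the later homotopy groups may be.

The positive results rest on Theorem~\ref{thm criterion}, which decides in ordinary cohomology whether the cofiber of a map $X\to Y$ is $\Sigma X$-acyclic. For nilpotent $Y$ it is close to the results of \cite{CDFS} and to Bousfield's determination of the nullifications of nilpotent Postnikov stages \cite{Bo2}. The method of \cite{CDFS} exhibits $Y$ as a retract of a finite stage of a modified Bousfield--Kan tower, which is possible only if $Y$ is nilpotent. We work instead at one prime at a time, with two tools. The first handles principal fibrations. It replaces a target space by a centralizer modulo a central subgroup, a device borrowed from the theory of $p$-compact groups \cite{DW}. The second handles the fundamental group. It uses the homomorphisms $x\mapsto[z,x]$ of Gr\"un's lemma, for $z$ in the second center, and needs no induction on the length of a central series. The primes are then assembled using the polyGEM results of \cite{CDFS}.

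We do not obtain a characterization for arbitrary fundamental groups. Section~\ref{sec sharp} shows that Theorem~\ref{thm main} fails for a locally finite $p$-group, and for a central extension of a normal subgroup of any non-nilpotent finite group. It ends with a case that we could not decide, the alternating group $A_4$.

\section{Notation and set-up}

We follow the notation of \cite{CDFS}, whose results we cite with the numbering of the first arXiv version. General references are \cite{DF,Ch} for cellularity and \cite{BK} for completions.

Spaces are pointed simplicial sets, made fibrant when necessary. We write $BG=K(G,1)$, $\Z X$ for the reduced free simplicial abelian group on $X$, and $\Z_p$ for the $p$-adic integers. The symbols $\wH^{<j}$ and $\wH^{\le j}$ denote reduced cohomology in the indicated range. A GEM is a product of abelian Eilenberg--Mac Lane spaces. A space obtained from a GEM by taking finitely many homotopy fibers of maps to GEMs is a polyGEM.

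Let $A$ be connected. A connected space $W$ is $A$-\emph{null} if $\map_*(A,W)\simeq *$, and $P_A$ is the nullification functor. We write $Y>A$, and say that $Y$ is $A$-\emph{acyclic}, if $P_AY\simeq *$. Equivalently, every $A$-null space is $Y$-null. The relation $Y\gg A$ implies $Y>A$. Null spaces and acyclic spaces are both closed under extensions by fibrations. Note that $W$ is $\Sigma A$-null exactly when evaluation identifies the component of the constant map in $\map(A,W)$ with $W$. A map is \emph{null} if it is homotopic to a constant map; for a connected target it does not matter whether the homotopy is pointed.

We collect the known facts that we need.

\begin{prop}\label{prop facts}
All spaces below are connected.
\begin{enumerate}
\item Let $F\to E\to B$ be a fibration sequence and let $W$ be $\Sigma F$-null. A map $E\to W$ which is null on $F$ factors through $B$ up to homotopy. A map $B\to W$ which is null on $E$ is null. \textup{(Zabrodsky's lemma, \cite[Proposition 3.5]{Dw}.)}
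\item If the cofiber of a map $X\to Y$ is $\Sigma X$-acyclic, then $Y\gg X$. If the fiber and the total space of a fibration are $X$-cellular, then so is the base. \textup{(\cite{Ch}, \cite[Proposition 3.3]{CDFS}.)}
\item The cofiber of $X\to\Z X$ is $\Sigma X$-acyclic. Hence $\Z X\gg X$, and a map from $\Z X$ to a $\Sigma X$-null space is null if it is null on $X$. \textup{(Bousfield's key lemma, \cite{Bo1}, \cite[Section 4]{CDFS}.)}
\item If $K$ is a GEM, so is $P_AK$. Hence $K>A$ if all maps from $K$ to the Eilenberg--Mac Lane factors of $P_AK$, which are $A$-null, are null. \textup{(\cite[Chapter 4]{DF}.)}
\item A $\Sigma A$-acyclic, $\Sigma^2A$-null space is a GEM. \textup{(\cite{DS}, \cite[Chapter 4]{DF}.)}
\item If $N$ is a polyGEM, then $N>\Z N$. \textup{(\cite[Proposition 6.2(4)]{CDFS}.)}
\end{enumerate}
\end{prop}

\begin{Def}
A map $f\colon X\to Y$ of connected spaces is \textbf{generating} if $\Cof(f)>\Sigma X$. It satisfies \textbf{condition (H)} if
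\[
f^*\colon H^j(Y;M)\longrightarrow H^j(X;M)
\]
is injective for every abelian group $M$ and every $j\ge1$ such that $\wH^{<j}(X;M)=0$.
\end{Def}

The pairs $(M,j)$ in this definition are those for which $K(M,j)$ is $\Sigma X$-null. Condition (H) says that $\wH^{\le j}(\Cof(f);M)=0$ for all of them, so generating maps satisfy (H). It implies that $\wH^{<j}(Y;M)=0$ for these pairs, and that $f$ is onto on $H_1$.

Now fix a prime $p$ and put $E_p=K(\Z[1/p],1)$. An abelian group $M$ is $p$-\emph{complete} if $\Hom(\Z[1/p],M)=\Ext(\Z[1/p],M)=0$. A simply connected space is $E_p$-null if and only if its homotopy groups are $p$-complete. It is then local with respect to mod $p$ homology equivalences, which we call mod $p$ equivalences.

\begin{Def}
A \textbf{test space} for $X$ at $p$ is a connected $(\Sigma X\vee E_p)$-null space. A map $f\colon X\to Y$ is $p$-\textbf{generating} if every map $g$ from $Y$ to a test space with $gf$ null is itself null. Condition $(\mathrm H_p)$ is condition (H) restricted to $p$-complete groups $M$.
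\end{Def}

If $\Cof(f)$ is simply connected, such a map $g$ lifts to the universal cover of the test space, which is again a test space. In that case it suffices to consider simply connected test spaces.

\begin{lemma}\label{lem coeff}
If $\wH^{\le e}(Y;\Z_p)\ne0$, then $\wH^{\le e}(Y;M)\neq0$ for every non-zero $p$-complete group $M$.
\end{lemma}

\begin{proof}
If $M$ is torsion free, it is the $p$-adic completion of a free abelian group and has $\Z_p$ as a summand. Otherwise $M$ contains $\Z/p$, and $M/pM\ne0$. Suppose that $\wH^{\le e}(Y;M)=0$. By universal coefficients, $\wH_i(Y;\Z)$ is $p$-divisible for $i\le e$ and has no $p$-torsion for $i<e$. Hence $\wH^{\le e}(Y;\Z_p)=0$.
\end{proof}

\section{Hypercentral groups and admissible spaces}

This section contains the algebra we need and the weak form of nilpotence under which we work.

Hypercentral groups are closed under subgroups, quotients and central extensions, and similarly for modules. A hypercentral group is locally nilpotent, and each of its non-trivial normal subgroups meets the center \cite[Section 12.2]{Ro}. Write $\zeta_1G\le\zeta_2G$ for the first two terms of the upper central series of $G$. For $z\in\zeta_2G$ the formula
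\[
\phi_z(x)=zxz^{-1}x^{-1}
\]
defines a homomorphism $\phi_z\colon G\to\zeta_1G$. It is trivial only if $z$ is central, and $\phi_{z^p}=\phi_z^{\,p}$. For a $G$-module $B$, let $IB$ be the subgroup generated by the elements $xb-b$.

\begin{lemma}\label{lem series}
If $B$ is a hypercentral $G$-module, then $IB$ has a transfinite ascending series of submodules whose factors are quotients of $G_{\ab}$. If $G$ is hypercentral, then $[G,G]$ has such a series of normal subgroups of $G$.
\end{lemma}

\begin{proof}
Let $B'$ be a proper submodule of $IB$. The action on $\bar B=B/B'$ is non-trivial, so there is an element $b\in\bar B$ which is not fixed but is fixed modulo $\bar B^G$. Then $x\mapsto xb-b$ is a non-zero homomorphism $G\to I\bar B\cap\bar B^G$. Its image gives the next term of the series. For $[G,G]$, use in the same way a non-trivial $\phi_z$ in a non-abelian quotient of $G$.
\end{proof}

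In particular a perfect hypercentral group is trivial. So if $\pi_1Y$ is hypercentral and $f\colon X\to Y$ is onto on $H_1$, then $\Cof(f)$ is simply connected.

\begin{lemma}\label{lem center}
Let $G$ be hypercentral with $\Hom(G,\Z_p)=0$. Suppose that no $\phi_z$ has a non-trivial elementary abelian $p$-group as its image. Then $B\zeta_1G\to BG$ is a mod $p$ equivalence.
\end{lemma}

\begin{proof}
It suffices to show that $Q=G/\zeta_1G$ is mod $p$ acyclic. By assumption the center of $Q$ has no $p$-torsion. The elements of $p$-power order of $Q$ form a normal subgroup, so $Q$ has no $p$-torsion either.

By Zorn's lemma, choose a normal subgroup $R$ of $Q$ which is maximal among those for which $BR$ is mod $p$ acyclic and $Q/R$ has no $p$-torsion. Suppose that $Q/R\ne1$. Then $Q/R$ has a non-trivial central subgroup $S$ which is a quotient of $G$: take $Q/R$ itself if it is abelian, and the image of some $\phi_z$ otherwise. The group $S$ has no $p$-torsion, so every homomorphism $S\to\F_p$ lifts to $\Z_p$. As $\Hom(S,\Z_p)=0$, it follows that $S$ is uniquely $p$-divisible, and $BS$ is mod $p$ acyclic. Since $S$ is central and $p$-divisible, $(Q/R)/S$ has no $p$-torsion. This contradicts the maximality of $R$.
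\end{proof}

For a connected space $Y$ with homotopy groups $\pi_j$, let $k_p(Y)$ be the least $k\geq1$ such that $K(\pi_k,k)$ is not mod $p$ acyclic. If there is none, put $k_p(Y)=\infty$; then $Y$ is mod $p$ acyclic.

\begin{Def}\label{def adm}
A connected Postnikov stage $Y$ is \textbf{admissible} if $G=\pi_1Y$ is hypercentral and the following hold. In (a) and (b), $p$ is any prime for which $k=k_p(Y)$ is finite.
\begin{itemize}
\item[(a)] If $k\ge2$, then $G$ acts trivially on $H_*(K(\pi_k,k);\F_p)$.
\item[(b)] $\Hom(I\pi_{k+1},M)=0$ for every $p$-complete $M$ with $\wH^{\le k}(Y;M)=0$.
\item[(c)] If $\pi_d$ is the first homotopy group which is not torsion, then $H_d(Y;\Q)\ne0$.
\end{itemize}
\end{Def}

A torsion hypercentral group is locally finite. So if there is no $d$ as in (c), then $Y$ is rationally acyclic.

\begin{prop}\label{prop adm}
A connected Postnikov stage $Y$ is admissible in each of the following cases.
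\begin{enumerate}
\item It is hypercentral.
\item It is of finite type, and $\pi_1Y$ is nilpotent and acts trivially on all leading modules.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use Lemma~\ref{lem series} throughout. If $k\ge2$, then $G_{\ab}$ is $p$-divisible, and so is $IB$ for every hypercentral module $B$. Thus $G$ acts trivially on every hypercentral module of $p$-power exponent, and therefore on the $p$-primary torsion subgroup $T$ of $I\pi_k$. Since $I\pi_k$ is $p$-divisible, $K(T,k)\to K(I\pi_k,k)$ is a mod $p$ equivalence. The Serre spectral sequence of
\[
K(I\pi_k,k)\to K(\pi_k,k)\to K(\pi_k/I\pi_k,k)
\]
shows that $G$ acts nilpotently, hence trivially, on each $H_i(K(\pi_k,k);\F_p)$. This is (a).

In (b) we have $\Hom(G_{\ab},M)=0$, and hence $\Hom(I\pi_{k+1},M)=0$. For (c), if $G$ is not torsion, then neither is $G_{\ab}$. If $G$ is torsion, then $I\pi_d$ is torsion and $H_d(Y;\Q)\cong\pi_d\otimes\Q$.

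(2) If $G$ is infinite, it maps onto $\Z$. Then $k_p(Y)=1$ for all $p$, and the three conditions are clear. Suppose that $G$ is finite. If $k\ge2$, then $p\nmid|G|$ and $\pi_k\otimes\F_p$ is the leading module. By Nakayama's lemma $G$ acts trivially on $\pi_k\otimes\Z_{(p)}$, which gives (a). If $d$ exists, then $d=k_p(Y)$ for almost all $p$. So $I\pi_d$ is torsion, which gives (c).

Let $M\ne0$ be as in (b). We have $H_k(Y;\Z_{(p)})\cong(\pi_k)_{\ab}\otimes\Z_{(p)}\neq0$ and $\Hom(H_k(Y;\Z),M)=0$. Hence $\pi_k$ is finite and $M$ is torsion free. The lower homotopy groups are finite too, so either $\pi_{k+1}$ is finite or $d=k+1$. In both cases $I\pi_{k+1}$ is torsion, and (b) follows.
\end{proof}

\begin{lemma}\label{lem bottom}
Let $Y$ be admissible with $k=k_p(Y)$ finite. If $k\ge2$, then $K(\pi_k,k)\to P_kY$ is a mod $p$ equivalence. For any $k$, we have $\wH^{\le k+1}(Y;M)\ne0$ for every non-zero $p$-complete $M$.
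\end{lemma}

\begin{proof}
The first claim follows from (a), because $P_{k-1}Y$ is mod $p$ acyclic. For the second, by Lemma~\ref{lem coeff} it suffices to show that $\wH^{\le k+1}(P_kY;\Z_p)\ne0$. Suppose that it vanishes. Then $P_kY$ is mod $p$ equivalent to $K(\pi,k)$ with $\pi$ abelian; for $k=1$ this is Lemma~\ref{lem center}, since $H^1(G;\Z_p)=H^1(G;\F_p)=0$. Now $\Hom(\pi,\Z_p)=\Ext(\pi,\Z_p)=0$, so $\pi$ is uniquely $p$-divisible. This contradicts the definition of $k$.
\end{proof}

\section{Principal fibrations and the key lemma}

The aim of this section is to lift $p$-generating maps along principal fibrations. Nothing is assumed about the fundamental group of the base.

\begin{prop}\label{prop principal}
Let $K$ be a connected simplicial abelian group with $\Ext(\Z[1/p],\pi_1K)=0$, and let $Y\to Y'$ be a principal $K$-bundle over a connected space. If $f\colon X\to Y$ satisfies $(\mathrm H_p)$ and the composite $f'\colon X\to Y'$ is $p$-generating, then $f$ is $p$-generating.
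\end{prop}

\begin{proof}
Let $g\colon Y\to W$ be a map to a test space with $gf$ null.

\smallskip\noindent\emph{Step 1: changing the structure group.}
We construct an increasing chain of simplicial abelian groups $K_\alpha$ with $K_0=K$, and compatible extensions $g_\alpha$ of $g$ to the bundles $Y_\alpha=Y\times_KK_\alpha$. At limit ordinals we take unions.

Given $g_\alpha$, consider all maps from the spaces $\Sigma^iX$ and $\Sigma^iE_p$, $i\ge0$, to the fiber $K_\alpha$ which become null in $W$. Let $B$ be the wedge of their sources, and let $K_{\alpha+1}$ be the mapping cone of the induced homomorphism $\Z B\to K_\alpha$. The homotopy fiber of $Y_\alpha\to Y_{\alpha+1}$ is $\Z B$. The space $W$ is $\Sigma B$-null, so $g_\alpha$ is null on $\Z B$ by Proposition~\ref{prop facts}(3). By Proposition~\ref{prop facts}(1) it extends to $Y_{\alpha+1}$.

Stop at an uncountable regular cardinal $\lambda$ larger than the size of $X$, and write $\bar K,\bar Y,\bar g$ for the result. Every map from $\Sigma^iX$ or $\Sigma^iE_p$ to $\bar K$ factors through an earlier stage. Therefore:
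\begin{itemize}
\item[(i)] $\bar K$ is a test space;
\item[(ii)] a map $X\to\bar K$ which becomes null in $W$ is null.
\end{itemize}
The group $\pi_1\bar K$ is a quotient of $\pi_1K$, so $\Ext(\Z[1/p],\pi_1\bar K)=0$. Together with (i), this shows that all homotopy groups of $\bar K$ are $p$-complete. In particular $B\bar K$ is $E_p$-null.

\smallskip\noindent\emph{Step 2: changing the target.}
Let $U$ be the component of $\bar g|_{\bar K}$ in $\map(\bar K,W)$. It is a test space, and $\bar K$ acts on it by translation. The formula $\hat g(y)(t)=\bar g(yt)$ defines an equivariant map $\hat g\colon\bar Y\to U$, whose value at $t=0$ is $\bar g$. On homotopy orbits we obtain a map $g'\colon Y'\to W'=U_{h\bar K}$. There is a fibration sequence
\[
\bar K\longrightarrow U\longrightarrow W'\longrightarrow B\bar K ,
\]
whose first map is the restriction of $\hat g$.

We claim that $W'$ is a test space. It is $E_p$-null because $U$ and $B\bar K$ are. The space $\map_*(X,\Omega W')$ is the homotopy fiber of $\map_*(X,\bar K)\to\map_*(X,U)$. In both mapping spaces the component of the constant map is contractible. By (ii), no other component of the source maps to that component of the target. So $W'$ is $\Sigma X$-null.

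\smallskip\noindent\emph{Step 3: conclusion.}
The adjoint $\bar K\to\map(X,W)$ of $\hat gf$ lands in the component of the null map $gf$. This component is equivalent to the space $W$ of constant maps, so $\hat gf$ is null. Hence $g'f'$ is null, and $g'$ is null because $f'$ is $p$-generating. Consequently $\hat g$ factors through $\bar K\to U$. Evaluating at $t=0$ and restricting to $Y$, we get a map $h\colon Y\to\bar K$ with $g\simeq\bar g|_{\bar K}\circ h$.

By (ii), $hf$ is null. The space $\bar K$ is a product of $\Sigma X$-null spaces $K(M,j)$ with $M$ $p$-complete. So $h$ is null by $(\mathrm H_p)$, and so is $g$.
\end{proof}

\begin{cor}\label{cor EM}
Suppose that $f\colon X\to Y$ satisfies $(\mathrm H_p)$ and has a simply connected cofiber. If there is a mod $p$ equivalence $K(\pi,k)\to Y$ with $\pi$ abelian and $k\geq 1$, then $f$ is $p$-generating.
\end{cor}

\begin{proof}
The $p$-completion $K$ of $K(\pi,k)$ is a connected GEM with $p$-complete homotopy groups, and the completion map extends to a mod $p$ equivalence $Y\to K$. The map $X\to K$ satisfies $(\mathrm H_p)$, so it is $p$-generating by Proposition~\ref{prop principal} with $Y'=*$. Every map from $Y$ to a simply connected test space factors through $K$.
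\end{proof}

\section{A cohomological criterion}

We now prove that condition (H) characterizes the generating maps into an admissible space. We treat the fundamental group first, then climb the Postnikov tower, and finally assemble the primes.

\begin{prop}\label{prop group}
Let $G$ be hypercentral. If $f\colon X\to BG$ is onto on $H_1$ and satisfies $(\mathrm H_p)$, then $f$ is $p$-generating.
\end{prop}

\begin{proof}
The cofiber of $f$ is simply connected. So let $g\colon BG\to W$ be a map to a simply connected test space with $gf$ null.

Suppose first that $H^1(X;\Z_p)\ne0$. Then some homomorphism $\pi_1X\to\Z_p$ takes a unit as a value, and there are maps $S^1\to X\to K(\Z_p,1)$ whose composite is a mod $p$ equivalence. Thus $\Omega^2W$ is a retract of $\map_*(\Sigma X,W)\simeq*$, and $W$ is contractible. We may therefore assume that $H^1(X;\Z_p)=0$, so that $\Hom(G,\Z_p)=0$.

Consider the normal subgroups $R$ of $G$ such that $BR>X$ and $g$ is null on $BR$. For such an $R$, the component of the constant map in $\map_*(BR,W)$ is contractible. If $R$ is the union of a chain of such subgroups $R_\alpha$, then $BR=\operatorname{hocolim}BR_\alpha$ is $X$-acyclic. Moreover $\map_*(BR,W)=\operatorname{holim}\map_*(BR_\alpha,W)$, so $g$ is null on $BR$. By Zorn's lemma there is a maximal $R$.

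Put $\bar G=G/R$. By Zabrodsky's lemma, $g$ factors through a map $\bar g\colon B\bar G\to W$. The same lemma, applied to Eilenberg--Mac Lane targets, shows that the composite $\bar f\colon X\to B\bar G$ satisfies $(\mathrm H_p)$. If $\bar G$ satisfies the hypotheses of Lemma~\ref{lem center}, then $\bar g$ is null by Corollary~\ref{cor EM}, and we are done.

Otherwise there is $z\in\zeta_2\bar G$ such that $S=\phi_z(\bar G)$ is a non-trivial central elementary abelian $p$-group. Put $\psi=B\phi_z\circ\bar f\colon X\to BS$, and let $\mu\colon BS\times B\bar G\to B\bar G$ be the multiplication. The map
\[
\bar g\,\mu\,(1\times\bar f)\colon BS\times X\longrightarrow W
\]
is null on $X$. As $W$ is $\Sigma X$-null, this map is homotopic to the projection onto $BS$ followed by $\bar g|_{BS}$. Precompose with $(\psi,1)\colon X\to BS\times X$. Since $\phi_z(x)x=zxz^{-1}$, and since conjugation by $z$ is freely homotopic to the identity of $B\bar G$, we find
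\[
\bar g|_{BS}\circ\psi\ \simeq\ \bar g\bar f\ \simeq\ * .
\]

Let $\F_pX=\Z X/p$. By Proposition~\ref{prop facts}(1)--(3), applied to the fibration sequence $\Z X\xrightarrow{p}\Z X\to\F_pX$, the space $\F_pX$ is $X$-cellular, and a map $\F_pX\to W$ is null if it is null on $X$. The map $\psi$ is onto on $H_1$, so its linear extension $\F_pX\to BS$ has a homotopy section. Hence $BS\gg X$ and $\bar g|_{BS}$ is null. The preimage of $S$ in $G$ now contradicts the maximality of $R$.
\end{proof}

\begin{prop}\label{prop local}
If $Y$ is admissible and $f\colon X\to Y$ satisfies \textup{(H)}, then $f$ is $p$-generating for every prime $p$.
\end{prop}

\begin{proof}
The cofiber of $f$ is simply connected, so there is nothing to prove if $Y$ is mod $p$ acyclic. Assume that $k=k_p(Y)$ is finite. If $M\ne0$ is $p$-complete and $K(M,i)$ is a test space, then $\wH^{<i}(Y;M)=0$ by (H). Lemma~\ref{lem bottom} gives $i\le k+1$. For $j\ge k$, the map $Y\to P_jY$ is injective on cohomology in these degrees. Hence $f_j\colon X\to P_jY$ satisfies $(\mathrm H_p)$.

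We show by induction on $j\ge k$ that $f_j$ is $p$-generating. For $j=k=1$ this is Proposition~\ref{prop group}. For $j=k\ge2$ it follows from Lemma~\ref{lem bottom} and Corollary~\ref{cor EM}.

Let $j>k$. Factor $P_jY\to P_{j-1}Y$ through the space $Y_1$ obtained by dividing $\pi_j$ by $I\pi_j$. The fiber $K(I\pi_j,j)$ of $P_jY\to Y_1$ has no essential map to a simply connected test space $K(M,i)$. Indeed $i\le k+1\le j$ if $M\neq 0$, and the case $i=j=k+1$ is covered by condition (b). By Proposition~\ref{prop facts}(4), this fiber is $(\Sigma X\vee E_p)$-acyclic. So every map from $P_jY$ to a test space factors through $Y_1$, and $X\to Y_1$ satisfies $(\mathrm H_p)$. The map $Y_1\to P_{j-1}Y$ is a principal bundle with simply connected group $K(\pi_j/I\pi_j,j)$. Proposition~\ref{prop principal} completes the induction.
\end{proof}

\begin{prop}\label{prop global}
Suppose that $f\colon X\to Y$ has a simply connected cofiber, satisfies \textup{(H)}, and is $p$-generating for every $p$. Then $f$ is generating.
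\end{prop}

\begin{proof}
Put $C=\Cof(f)$ and $N=P_{\Sigma X}C$. The space $N$ is simply connected, and we must show that it is contractible. A map from $C$ to a test space is null on $Y$, so it factors through $\Sigma X$ and is null. Hence every map from $N$ to a test space is null.

\smallskip\noindent\emph{Step 1: the completion $V=N^\wedge_p$ is a GEM.}
Let $T=X\wedge\Cof(S^1\to E_p)$. This space is $\Sigma X$-cellular, its reduced homology is $p$-torsion, and $T\to\Sigma^2X$ is a mod $p$ equivalence. The homotopy groups of the fiber of $N\to V$ are uniquely $p$-divisible. Therefore
\[
\map_*(\Sigma^2X,V)\simeq\map_*(T,V)\simeq\map_*(T,N)\simeq *.
\]
Thus $V$ is $\Sigma^2A$-null, where $A=X\vee E_p$.

Let $V'=P_{\Sigma A}V$. It is simply connected and $\Sigma E_p$-null. So $\Hom(\Z[1/p],\pi_iV')=0$ for $i\ge2$, and $\Ext(\Z[1/p],\pi_iV')=0$ for $i\ge3$. The latter also holds for $i=2$, because $\pi_2V\to\pi_2V'$ is onto. Hence $V'$ is a simply connected test space, and $N\to V'$ is null. Since $N\to V$ is a mod $p$ equivalence, $V\to V'$ is null as well, so $V'\simeq*$. By Proposition~\ref{prop facts}(5), $V$ is a GEM.

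\smallskip\noindent\emph{Step 2: $N$ is a polyGEM.}
The product $\widehat N=\prod_pN^\wedge_p$ is a GEM. If $X$ is rationally acyclic, then so is $N$, by (H). The arithmetic square then exhibits $N$ as the fiber of the map of GEMs $\widehat N\to\widehat N_\Q$.

Otherwise, some rational sphere is a retract of the $\Sigma X$-cellular space $X\wedge S^2_\Q$. As $N$ is $\Sigma X$-null, $\Hom(\Q,\pi_iN)=\Ext(\Q,\pi_iN)=0$ for large $i$. So $N\to\widehat N$ is an isomorphism on homotopy groups in large degrees. It is therefore a finite composite of principal fibrations with Eilenberg--Mac Lane fibers.

\smallskip\noindent\emph{Step 3: $N$ is contractible.}
If $K(M,j)$ is $\Sigma X$-null, then it is $C$-null by (H). It is then $N$-null, and hence $\Z N$-null. By Proposition~\ref{prop facts}(4) and (6), $N>\Z N>\Sigma X$. As $N$ is also $\Sigma X$-null, it is contractible.
\end{proof}

Propositions~\ref{prop local} and \ref{prop global} together give the criterion.

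\begin{thm}\label{thm criterion}
Let $Y$ be an admissible Postnikov stage and $X$ a connected space. A map $X\to Y$ is generating if and only if it satisfies \textup{(H)}. \qed
\end{thm}

\section{Cellularity of Postnikov sections}

It remains to check condition (H) for the map $X\to P_nX$. Connectivity takes care of the degrees up to $n+1$, and the following lemma takes care of the others.

\begin{lemma}\label{lem vanish}
Let $Y$ be an admissible $n$-Postnikov stage and $M$ an abelian group. If $\wH^{\le n+1}(Y;M)=0$, then $\wH^*(Y;M)=0$.
\end{lemma}

\begin{proof}
Let $D$ be the reduced chain complex of $Y$. The complex
\[
\RHom(D\otimes\Q,M)\simeq\RHom(\Q,\RHom(D,M))
\]
has cohomology only in degrees $\ge n+2$. If $Y$ is not rationally acyclic, then $H_d(Y;\Q)\ne0$ for some $1\le d\le n$, by (c). This forces $\Hom(\Q,M)=\Ext(\Q,M)=0$. So the complex is acyclic in all cases.

The groups $M'_p=\Ext(\Z/p^\infty,M)$ and $M''_p=\Hom(\Z/p^\infty,M)$ are $p$-complete. The exact triangle
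\[
\RHom(\Q,M)\longrightarrow M\longrightarrow\textstyle\prod_p(M'_p\oplus M''_p[1])
\]
now gives
\[
\wH^i(Y;M)\cong\prod_p\big(\wH^i(Y;M'_p)\oplus\wH^{i+1}(Y;M''_p)\big).
\]
If $k_p(Y)=\infty$, the factor at $p$ vanishes for all $i$. Otherwise $k_p(Y)\le n$, and Lemma~\ref{lem bottom} shows that $M'_p=M''_p=0$.
\end{proof}

\begin{thm}\label{thm main}
Let $X$ be connected. If $P_nX$ is hypercentral, or more generally admissible, then the cofiber of $X\to P_nX$ is $\Sigma X$-acyclic, and $P_nX\gg X$.
\end{thm}

\begin{proof}
Suppose that $\wH^{<j}(X;M)=0$. If $j\le n+1$, then $H^j(P_nX;M)\to H^j(X;M)$ is injective, because $X\to P_nX$ is $(n+1)$-connected. If $j\ge n+2$, the same reason gives $\wH^{\le n+1}(P_nX;M)=0$, and then $H^j(P_nX;M)=0$ by Lemma~\ref{lem vanish}. So (H) holds. Apply Theorem~\ref{thm criterion} and Proposition~\ref{prop facts}(2).
\end{proof}

The leading modules of $P_nX$ are among those of $X$. Proposition~\ref{prop adm}(2) therefore gives the following.

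\begin{cor}\label{cor finite type}
Let $X$ be a connected space of finite type whose fundamental group is nilpotent and acts trivially on all leading modules. Then $P_nX\gg X$ for all $n$. This applies in particular if, for some $d$, the space $P_dX$ is nilpotent and $\pi_dX$ is infinite. \qed
\end{cor}

\section{Sharpness of the hypotheses}\label{sec sharp}

In this section we prove the converse of Corollary~\ref{cor finite type} and give two examples concerning the fundamental group. By Theorem~\ref{thm main} we must look among non-admissible spaces, where condition (H) may hold although cellularity fails. We therefore need null spaces which are not Postnikov stages.

Let $G$ be a finite group of order prime to $p$, let $S$ be a non-trivial simple $\F_p[G]$-module, and let $k\ge2$. Put
\[
L=K(S,k)_{hG},\qquad W=\Cof(BG\to L).
\]
The space $W$ is simply connected, with $\wH_*(W;\Z)=\wH_*(K(S,k);\Z)_G$. So its homotopy groups are finite $p$-groups, and it is $(k+1)$-connected. The map $L\to W$ is a mod $p$ equivalence. It is not null, since $H^*(L;\F_p)=H^*(K(S,k);\F_p)^G$ contains the invariants of a polynomial algebra on the dual of $S$.

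The proof of the next lemma adapts Lurie's argument that connected $p$-finite spaces are atomic \cite{Lu1}.

\begin{lemma}\label{lem miller}
The space $W$ is $\Sigma K(\Z,k)$-null.
\end{lemma}

\begin{proof}
A space is $p$-finite if it has finitely many components and finitely many non-trivial homotopy groups, all of them finite $p$-groups. We work in the $\infty$-category of pro-objects in $p$-finite spaces, and write $Z^Q$ for the limit of the constant diagram of shape $Q$ with value $Z$. We use two standard facts. The functor $C^*$ of continuous $\F_p$-cochains, with values in $E_\infty$-algebras, detects equivalences and takes limits to colimits \cite{Ma}, \cite[Section 3]{Lu2}. Also $H^*(Z^{B\Z/p})\cong TH^*Z$ naturally in $Z$, where $T$ is Lannes' exact functor \cite{La,Mo}.

For an object $Z$ with a $G$-action, let $\Phi Z$ denote its homotopy orbits, so that $C^*\Phi Z=(C^*Z)^{hG}$. Taking invariants commutes with colimits of complexes, because $|G|$ is invertible. Realizations and sequential colimits of $E_\infty$-algebras are computed on underlying complexes, and push-outs are relative tensor products. Hence $\Phi$ commutes with totalizations, with limits of towers, and with pull-back along any map between objects with trivial action.

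Let $\mathcal Q$ be the class of spaces $Q$ such that $\Phi(Z^Q)\to(\Phi Z)^Q$ is an equivalence for all $p$-finite $G$-spaces $Z$. It is closed under realizations and sequential colimits. It contains the point, and it contains $B=B\Z/p$ because $T$ is exact.

We show by induction that $BP\in\mathcal Q$ for every finite $p$-group $P$. Choose a surjection $P\to\Z/p$, and let $Q_b$ be the fibers of $BP\to B$. Let $E\to B$ be the fibration with fibers $Z^{Q_b}$; its total space is $p$-finite. Its space of sections is $Z^{BP}$, and this is the fiber of $E^B\to B^B$ over the identity. Since $B\in\mathcal Q$, the object of sections of $\Phi E\to B$ is $\Phi(Z^{BP})$. The fibers of $\Phi E\to B$ are $\Phi(Z^{Q_b})\simeq(\Phi Z)^{Q_b}$, by induction. So the object of sections is also $(\Phi Z)^{BP}$, as required.

By bar constructions, $\mathcal Q$ contains $K(M,j)$ for all finite abelian $p$-groups $M$ and all $j\ge1$. It therefore contains $Q=K(\Z/p^\infty,k-1)$. Take $Z=K(S,k)$, so that $\Phi Z$ is the Postnikov tower of $W$. The group $H^i(Q;S)$ vanishes for $0<i<k$ and is finite for $i=k$. Hence $Z\to Z^Q\simeq Z\times H^k(Q;S)$ is the inclusion of a $G$-stable summand. Applying $\Phi$ and passing to limits, we see that $W\to\map(Q,W)$ is the inclusion of a component. Finally, $Q$ is mod $p$ equivalent to $K(\Z,k)$.
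\end{proof}

\begin{prop}\label{prop converse}
Let $Y$ be a connected Postnikov stage of finite type with nilpotent fundamental group $G$. Suppose that $G$ acts non-trivially on the leading module $\pi_kY\otimes\F_p$. Then there is a connected space $X$ of finite type such that $P_mX$ is not $X$-cellular for all large $m$, with a map $X\to Y$ inducing isomorphisms on $\pi_j$ for $j\le k$ and on $\pi_j\otimes\Z[1/p]$ for $j>k$.
\end{prop}

\begin{proof}
The group $G$ is finite of order prime to $p$, so the leading module has a non-trivial simple quotient $S$. Form $L$ and $W$ as above. The space $P_{k-1}Y$ has finite homotopy groups of order prime to $p$, so the $k$-invariant with coefficients in $S$ vanishes. Thus there is a map $q\colon Y\to L$ inducing the identity of $G$ and the projection $\pi_kY\to S$. Define
\[
X=\Fib(Y\xrightarrow{q}L\to W),\qquad L_1=\Fib(L\to W).
\]
The map $X\to Y$ has the stated effect on homotopy groups. The space $L_1$ is connected, has finite homotopy groups, and satisfies $P_kL_1\simeq L$. It is mod $p$ acyclic, because $L\to W$ is a mod $p$ equivalence to a simply connected space.

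Let $F$ be any simply connected Postnikov stage whose homotopy groups below degree $k$ are finite of order prime to $p$. Then $W$ is $\Sigma F$-null. Indeed, $K(\pi_jF,j)$ is mod $p$ acyclic for $j<k$. For $j\ge k$ it is $K(\Z,k)$-acyclic by Proposition~\ref{prop facts}(4), and Lemma~\ref{lem miller} applies.

The fiber of $X\to L_1$ is the fiber of $q$, which is a space of this kind. Since $L_1$ is mod $p$ acyclic, $W$ is $\Sigma X$-null. For $m\ge k$, the fiber of $P_mX\to L$ is also of this kind. By Zabrodsky's lemma the composite
\[
w\colon P_mX\longrightarrow P_mL_1\longrightarrow L\longrightarrow W
\]
is not null.

The sets $[X,P_mL_1]_*$ are finite, and every compatible sequence of their elements comes from a map $X\to L_1$. By K\"onig's lemma, for large $m$ every map $X\to L$ which lifts to $P_mL_1$ also lifts to $L_1$, and so becomes null in $W$. For such $m$, the map $\map_*(X,w)$ lands in the component of the constant map, which is contractible. Hence $\Fib(w)\to P_mX$ induces an equivalence on $\map_*(X,-)$. If $P_mX$ were $X$-cellular, this map would have a homotopy section and $w$ would be null.
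\end{proof}

The space $X$ in this proposition has the same fundamental group and the same leading modules as $Y$. Together with Corollary~\ref{cor finite type}, this proves:

\begin{thm}\label{thm iff}
Let $Y$ be a connected Postnikov stage of finite type with nilpotent fundamental group. Then $\pi_1Y$ acts trivially on all leading modules of $Y$ if and only if every connected space $X$ of finite type with the same fundamental group and the same leading modules satisfies $P_nX\gg X$ for all $n$. \qed
\end{thm}

We turn to the hypothesis on the fundamental group.

\begin{example}
Theorem~\ref{thm main} fails for locally nilpotent groups. Let $\Gamma_0=1$ and $\Gamma_{i+1}=\Gamma_i\wr\Z/p$, with $\Gamma_i$ embedded as the first factor. The union $\Gamma$ is a locally finite $p$-group of finitary permutations of a countable set.

Its commutator subgroup $\Gamma'$ is perfect, by a standard argument for finitary groups (compare \cite{Ne}). Given $a,b\in\Gamma_i$, choose $x,y\in\Gamma$ such that $\Gamma_i$, $\Gamma_i^x$ and $\Gamma_i^y$ have pairwise disjoint supports. Then $[a,b]=[a(a^{-1})^x,\,b(b^{-1})^y]$ lies in $[\Gamma',\Gamma']$.

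The universal central extension $G$ of $\Gamma'$ is again a locally finite $p$-group. The fiber $X$ of the plus construction $BG\to BG^+$ has trivial reduced integral homology, and $\pi_1X\cong G$. The permutation action gives a map $BG\to B\Sigma_\infty\to BU$. Its restriction to a finite cyclic subgroup which acts non-trivially is not null, since the representation ring of a finite $p$-group injects into the $K$-theory of its classifying space \cite{At}. So $BG$ has non-trivial reduced homology, and $P_1X=BG$ is not even $X$-acyclic.
\end{example}

\begin{example}
Let $G$ be a finite group which is not nilpotent. For some prime $p$ it has no normal $p$-complement. Its smallest normal subgroup $H$ of $p$-power index then has order divisible by $p$, and $H_1(H;\F_p)=0$. The fiber $X$ of $BH\to BH^\wedge_p$ is mod $p$ acyclic, and $\pi_1X$ is a finite central extension of $H$. As $p$ divides its order, $K(\pi_1X,1)$ is not mod $p$ acyclic, and hence not $X$-cellular. So, among classes of finite groups closed under normal subgroups and finite central extensions, the nilpotent groups form the largest one for which $K(\pi_1X,1)\gg X$ always holds.
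\end{example}

This does not decide the matter for each individual finite group. For $A_4$ there is no obstruction of the above kind, since $H_1(A_4;\Z)=\Z/3$ and $H_2(A_4;\Z)=\Z/2$. The center is trivial, so Proposition~\ref{prop group} does not help either.

\begin{question*}
Is $K(A_4,1)\gg X$ for every connected space $X$ with $\pi_1X\cong A_4$?
\end{question*}

\section{Applications}

We start with a description of all the spaces that build a given admissible Postnikov stage.

\begin{cor}
Let $Y$ be admissible and $A$ connected. Then $Y\gg A$ if and only if, whenever $j\geq1$ and $\wH^{<j}(A;M)=0$, every non-zero class in $H^j(Y;M)$ pulls back non-trivially along some map $A\to Y$.
\end{cor}

\begin{proof}
The condition says that the evaluation map $\bigvee_{[A,Y]_*}A\to Y$ satisfies (H). By Theorem~\ref{thm criterion} it implies $Y\gg A$. Conversely, suppose that $u\colon Y\to K(M,j)$ is null on every map from $A$. Since $K(M,j)$ is $\Sigma A$-null, $\Fib(u)\to Y$ induces an equivalence on $\map_*(A,-)$. If $Y\gg A$, this map has a homotopy section, and $u$ is null.
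\end{proof}

The remaining consequences extend \cite[Section 7]{CDFS}, and are deduced from the main theorem much as they are there.

\begin{cor}\label{cor cell}
If $Y$ is a hypercentral $n$-Postnikov stage, then so is $\cell_AY$ for every connected $A$. If $G$ is a hypercentral group, then $\cell_AK(G,1)\simeq K(\cell_{\pi_1A}G,1)$, where $\cell_{\pi_1A}$ denotes cellularization in the category of groups.
\end{cor}

\begin{proof}
The connected space $Z=\cell_AY$ is the fiber of a map $Y\to N$ \cite[Theorem 20.5]{Ch}. So $\pi_1Z$ is a central extension of a subgroup of $\pi_1Y$, and each higher $\pi_jZ$ is an extension of a submodule of $\pi_jY$ by a trivial module. Thus $Z$ is hypercentral, and $P_nZ\gg Z\gg A$ by Theorem~\ref{thm main}. The cellular cover $Z\to Y$ factors through $P_nZ$, and the map $P_nZ\to Y$ lifts to $Z$. By the universal property, $Z\to P_nZ\to Z$ is homotopic to the identity. Hence $Z$ is an $n$-Postnikov stage.

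For $Y=K(G,1)$ we get $Z=K(H,1)$. The group $H$ is $\pi_1A$-cellular by the Seifert--van Kampen theorem, and $\Hom(\pi_1A,H)\to\Hom(\pi_1A,G)$ is bijective. So $H\cong\cell_{\pi_1A}G$.
\end{proof}

\begin{cor}
Let $X$ be connected with hypercentral fundamental group. If the map $\map_*(X,X)\to\Hom(\pi_1X,\pi_1X)$ is a weak equivalence, then $X\simeq K(\pi_1X,1)$.
\end{cor}

\begin{proof}
The hypothesis identifies $X$ with $\cell_XK(\pi_1X,1)$, and Corollary~\ref{cor cell} applies.
\end{proof}

\begin{cor}
Let $X$ be connected with $P_nX$ admissible. If $X$ is acyclic for a reduced homology theory, then so is $P_nX$. If $\map_*(X,W)$ is contractible, then so is $\map_*(P_nX,W)$. \qed
\end{cor}

\end{document}
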